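\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[equation]{Definitions}
\newtheorem{rema}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand\RR{\mathbf R}
\newcommand\QQ{\mathbf Q}
\newcommand\ZZ{\mathbf Z}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\LK{\mathfrak k}
\newcommand\dCE{\mathrm d}
\newcommand\inv{^{-1}}
\newcommand\Ext{{\textstyle\bigwedge}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\SO{SO}

\begin{document}

\title[The Maurer--Cartan form modulo a dense subgroup]
{The Maurer--Cartan form of a Lie group\\ modulo a dense subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
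\subjclass[2020]{58A12, 58A40, 17B56, 22E15}

\begin{abstract}
Clark and Ziegler showed that the diffeological de Rham complex of $G/H$, for
$H$ a dense subgroup of a Lie group $G$, is the Chevalley--Eilenberg complex of
$\LG/\LH$. We give a short, self-contained proof, which puts no manifold
structure on $H$. It consists of one ordinary differential equation and two uses
of the product rule for the Maurer--Cartan form.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a real, finite-dimensional Lie group, not necessarily connected, with
Lie algebra $\LG$. Every continuous real function on the quotient of $G$ by a
dense subgroup $H$ is constant. Yet as a diffeological space
\cite{Souriau,Iglesias}, $G/H$ can carry nonzero forms of higher degree. Clark
and Ziegler \cite[(0.2)]{CZ} determined them all in terms of the set
\begin{equation}
  \label{h}
  \LH=\{Z\in\LG:\exp(\RR Z)\subset H\}.
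\end{equation}

\begin{theo}[Clark--Ziegler]
  \label{main}
  If $H$ is any dense subgroup of $G$, then $\LH$ is an ideal of $\LG$, and
  there is an isomorphism of differential graded algebras
  \[
    (\Omega^\bullet(G/H),d)\cong(\Ext^\bullet(\LG/\LH)^*,\dCE).
  \]
  In particular $H^\bullet_{\mathrm{dR}}(G/H)\cong H^\bullet(\LG/\LH)$.
\end{theo}

Here $\dCE$ is the coboundary of Chevalley and Eilenberg \cite{CE}, normalized
as in \cite{CZ}:
\begin{equation}
  \label{CE}
  \dCE\sigma(A_0,\dots,A_k)=\sum_{i<j}(-1)^{i+j}
  \sigma([A_i,A_j],A_0,\dots,\widehat A_i,\dots,\widehat A_j,\dots,A_k).
\end{equation}

We know of two proofs. Both start from Bourbaki's theorem
\cite[III.4.5, Prop.~9]{Bourbaki} that an arbitrary subgroup $H$ is an immersed
Lie subgroup, with Lie algebra \eqref{h}, into which every smooth $H$-valued map
to $G$ is smooth. The original proof \cite[\S\S3--4]{CZ} then identifies the
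forms on $G/H$ with the right-invariant horizontal forms on $G$, and carries
these to $\Ext^\bullet(\LG/\LH)^*$ through further isomorphisms. The second, by
Lin \cite[\S3]{Lin}, belongs to a more general descent theory, built on the
description of forms on leaf spaces in \cite{HMS}. (An independent proof by
H.~Kihara is announced in \cite{CZ}; we have not seen it.)

The proof below is simpler in two ways. 1$^\circ$) It does without Bourbaki's
theorem. All we need to know about $H$ is that its velocity vectors generate
one-parameter subgroups of $H$, and this takes one paragraph to prove
\eqref{velocity}. 2$^\circ$) It uses a single map, namely substitution of the
Maurer--Cartan form modulo $\LH$ into a cochain. The product rule
\eqref{product} shows that this $1$-form descends to $G/H$, and the same rule
shows that its components generate all forms there. Beyond the definitions and
the first properties of $\exp$ and $\Ad$, we assume only existence and
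uniqueness for ordinary differential equations, and the formula for $d$ on
vector fields.

Several ingredients are borrowed. Obtaining invariance from density, and
comparing two lifts by the product rule, are ideas of \cite[\S3]{CZ}, and our
isomorphism is the inverse of theirs. The statement \eqref{velocity} is a known
consequence of Bourbaki's theorem, and the device of multiplying curves in its
proof is classical; see \cite[\S2.2]{Rossmann} for matrix groups. Describing a
space of leaves by a Maurer--Cartan form goes back to Fedida's Lie foliations
\cite{Fedida}.

We recall the definitions in \S\ref{forms}, prove the lemma on velocities in
\S\ref{curves} and the theorem in \S\ref{proof}, and write out two examples in
\S\ref{examples}.

\section{Diffeological forms on $G/H$}\label{forms}

In this section and the next, $H$ is an arbitrary subgroup of $G$. The letters
$U$, $V$ denote open subsets of Euclidean spaces. A \emph{smooth map into $H$}
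means just a smooth map into $G$ whose values lie in $H$.

\begin{defs}[\cite{Souriau,Iglesias}]
  \
  \begin{enumerate}
    \item[(a)] A \emph{plot} of $G/H$ is a map $Q:U\to G/H$ which, near each
    point, has the form $u\mapsto P(u)H$ for some smooth map $P$ into $G$.
    \item[(b)] A \emph{$k$-form} $\alpha$ on $G/H$ assigns to each plot
    $Q:U\to G/H$ an ordinary $k$-form $Q^*\alpha$ on $U$, in such a way that
    $(Q\circ\Phi)^*\alpha=\Phi^*(Q^*\alpha)$ for all smooth $\Phi:V\to U$.
    \item[(c)] Linear combinations, $\wedge$ and $d$ are defined plot by plot.
    The resulting complex is $(\Omega^\bullet(G/H),d)$, with cohomology
    $H^\bullet_{\mathrm{dR}}(G/H)$.
  \end{enumerate}
\end{defs}

We project $G$ onto $G/H$ by $p(g)=g\inv H$, so as to meet left-invariant forms
later. Since inversion is a diffeomorphism, the plots are also the maps which
locally have the form $p\circ P$ with $P$ smooth; we call $P$ a \emph{local
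lift}. Two smooth maps $P,P':U\to G$ satisfy $p\circ P=p\circ P'$ iff $P'$ is
the pointwise product $RP$ with a smooth map $R$ into $H$. So let us call an
ordinary form $\omega$ on $G$ \emph{basic} if
\begin{equation}
  \label{basic}
  (RP)^*\omega=P^*\omega
  \qquad\text{for all smooth $P:U\to G$ and $R:U\to H$.}
\end{equation}
The next lemma is a case of Souriau's criterion \cite[2.5]{Souriau}, and merely
restates the definitions.

\begin{lemm}
  \label{descent}
  The relation ``$(p\circ P)^*\alpha=P^*\omega$ for all smooth $P:U\to G$'' is a
  linear bijection between forms $\alpha$ on $G/H$ and basic forms $\omega$ on
  $G$. It respects $\wedge$ and $d$.
\end{lemm}

\begin{proof}
  Given $\alpha$, the forms $(p\circ P)^*\alpha$, for $P$ the inverse of a chart
  of $G$, agree under changes of chart and so define a form $\omega$ on $G$. The
  relation follows for every $P$ by factoring $P$ locally through a chart, and
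  it implies \eqref{basic}. Given a basic $\omega$ and a plot $Q$, the forms
  $P^*\omega$, for $P$ a local lift of $Q$, agree on overlaps and so define
  $Q^*\alpha$. This $\alpha$ is a form on $G/H$, because $P\circ\Phi$ is a local
  lift of $Q\circ\Phi$. In both directions the relation leaves no other choice,
  so it is a bijection. It is linear and respects $\wedge$ and $d$, because the
  same is true of each $P^*$.
\end{proof}

\section{Velocities in a subgroup}\label{curves}

Let $\theta$ be the Maurer--Cartan form of $G$: the $\LG$-valued $1$-form
$\theta(v)=g\inv v$ for $v\in T_gG$, where juxtaposition denotes the derivative
of a translation. For smooth $P,R:U\to G$, multiplying $d(RP)=R\,dP+dR\,P$ on
the left by $(RP)\inv$ gives the \emph{product rule}
\begin{equation}
  \label{product}
  (RP)^*\theta=P^*\theta+\Ad(P\inv)\,R^*\theta.
\end{equation}

\begin{lemm}
  \label{velocity}
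  The set $\LH$ is a vector subspace of $\LG$, and $R^*\theta$ takes its values
  in $\LH$ for every smooth map $R$ into $H$.
\end{lemm}

\begin{proof}
  Let $\LK$ be the linear span of all values $(R^*\theta)_u(v)$ of all these
  forms. We must show that $\LK=\LH$. Taking $R(t)=\exp(tZ)$ gives
  $\LH\subset\LK$. For the converse we may assume $\LK\neq0$, and choose a basis
  $Z_1,\dots,Z_r$ of $\LK$ among the said values. Each $Z_i$ is the initial
  velocity of a smooth curve $c_i$ in $H$ with $c_i(0)=e$, of the form
  $t\mapsto R(u)\inv R(u+tv)$. Then
  \[
    F(x)=c_1(x_1)\cdots c_r(x_r)
  \]
  is a smooth map into $H$, defined near $0\in\RR^r$. So $A(x)=(F^*\theta)_x$
  maps $\RR^r$ linearly \emph{into $\LK$}. As $A(0)$ sends the standard basis to
  $Z_1,\dots,Z_r$, the map $A(x):\RR^r\to\LK$ is invertible for $x$ near $0$.
  Given $Z\in\LK$, we can therefore solve
  \[
    \dot x=A(x)\inv Z,\qquad x(0)=0
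  \]
  for small $|t|$. The curve $\gamma(t)=F(x(t))$ lies in $H$ and satisfies
  $\gamma(0)=e$ and $\theta(\dot\gamma)=A(x)\dot x=Z$, which means that
  $\gamma(t)=\exp(tZ)$. Thus $\exp(tZ)\in H$ for small $|t|$, and by taking
  powers, for all $t$. So $Z\in\LH$.
\end{proof}

\section{Proof of the theorem ($H$ dense)}\label{proof}

We regard each $Z\in\LG$ as a left-invariant vector field. A $k$-form $\omega$
on $G$ is then determined by the functions $\omega(Z_1,\dots,Z_k)$ on $G$.

\begin{proof}[Proof of \eqref{main}]
  1.~\emph{$\LH$ is an ideal.} Let $W\in\LH$. By \eqref{h} we have
  $\Ad(g)W\in\LH$ for all $g\in H$. Since $H$ is dense and the vector subspace
  $\LH$ is closed, the same holds for all $g\in G$. Differentiating at $g=e$
  gives $[\LG,\LH]\subset\LH$.

  \smallskip
  2.~\emph{The map.} Let $\pi:\LG\to\LG/\LH$ be the projection and put
  $\vartheta=\pi\circ\theta$. To $\sigma\in\Ext^k(\LG/\LH)^*$ we attach the
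  $k$-form $\tilde\sigma(v_1,\dots,v_k)=\sigma(\vartheta(v_1),\dots,
  \vartheta(v_k))$ on $G$. Equivalently,
  \begin{equation}
    \label{tilde}
    \tilde\sigma(Z_1,\dots,Z_k)
    \quad\text{is the constant function}\quad
    \sigma(\pi Z_1,\dots,\pi Z_k).
  \end{equation}
  The map $\sigma\mapsto\tilde\sigma$ is a morphism of algebras, injective
  because $\pi$ is onto. It takes $\dCE$ to $d$: in the formula
  \cite[Prop.~14.32]{Lee}
  \begin{align*}
    d\omega(Z_0,\dots,Z_k)
    &=\sum_i(-1)^iZ_i\bigl(\omega(Z_0,\dots,\widehat Z_i,\dots,Z_k)\bigr)\\
    &\quad+\sum_{i<j}(-1)^{i+j}
    \omega([Z_i,Z_j],Z_0,\dots,\widehat Z_i,\dots,\widehat Z_j,\dots,Z_k)
  \end{align*}
  with $\omega=\tilde\sigma$, the first sum vanishes by \eqref{tilde} and the
  second is $\dCE\sigma(\pi Z_0,\dots,\pi Z_k)$. By \eqref{descent}, it only
  remains to see that the $\tilde\sigma$ are exactly the basic forms.

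  \smallskip
  3.~\emph{Every $\tilde\sigma$ is basic.} If $R$ maps into $H$, then the last
  term of \eqref{product} is $\LH$-valued, by \eqref{velocity} and the
  $\Ad(G)$-invariance of step~1. Hence $(RP)^*\vartheta=P^*\vartheta$, and so
  $(RP)^*\tilde\sigma=P^*\tilde\sigma$.

  \smallskip
  4.~\emph{Every basic $k$-form $\omega$ is a $\tilde\sigma$.} Given
  $Z_1,\dots,Z_k\in\LG$, $W\in\LH$ and $g\in H$, consider the maps on $\RR^k$
  \[
    P(t)=\exp(t_1Z_1+\dots+t_kZ_k),\qquad R(t)=g\exp(t_1W).
  \]
  At $t=0$, the form $P^*\theta$ sends the standard basis to $Z_1,\dots,Z_k$,
  and by \eqref{product}, $(RP)^*\theta$ sends it to $Z_1+W,Z_2,\dots,Z_k$. So
  evaluating \eqref{basic} on this basis gives
  \begin{equation}
    \label{key}
    \omega(Z_1+W,Z_2,\dots,Z_k)(g)=\omega(Z_1,\dots,Z_k)(e).
  \end{equation}
  (For $k=0$, take constant maps $P=e$ and $R=g$, and read
  $\omega(g)=\omega(e)$.) By density, \eqref{key} holds for all $g\in G$. It
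  then says that $\omega(Z_1,\dots,Z_k)$ is a constant, which depends on $Z_1$
  only through $\pi Z_1$, and by antisymmetry on each $Z_i$ only through
  $\pi Z_i$. Calling this constant $\sigma(\pi Z_1,\dots,\pi Z_k)$ defines
  $\sigma\in\Ext^k(\LG/\LH)^*$, and $\omega=\tilde\sigma$ by \eqref{tilde}.
\end{proof}

\begin{rema}
  Lemma \eqref{velocity} asks no more of a dense $H$ than the conclusion does.
  Indeed, if $\LH$ is a subspace and the components of $\vartheta$ are basic,
  then \eqref{basic} with $P=e$ gives $R^*\vartheta=0$ for every smooth map $R$
  into $H$, which is the assertion of the lemma.
\end{rema}

\section{Examples}\label{examples}

The proof shows that $\Omega^\bullet(G/H)$ is the exterior algebra on the
components of $\vartheta$. Here are these generators for two examples from
\cite{CZ}.

\begin{exam}
  Let $G=\RR^2/\ZZ^2$, and let $H$ be the image of the line $y=ax$, with $a$
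  irrational. Then $\LH$ is that line and $\theta=(dx,dy)$. Identifying
  $\LG/\LH$ with $\RR$ by $(x,y)\mapsto y-ax$, we get $\vartheta=dy-a\,dx$. So
  $\Omega^\bullet(G/H)=\RR\oplus\RR\vartheta$, with $d=0$.
\end{exam}

\begin{exam}
  If the dense subgroup $H$ is countable, then $\LH=0$ and $\vartheta=\theta$.
  Thus the forms on $\SO_3(\RR)/\SO_3(\QQ)$ are generated by three $1$-forms
  with $d\theta_1=-\theta_2\wedge\theta_3$ and cyclically, and the classes of
  $1$ and $\theta_1\wedge\theta_2\wedge\theta_3$ are a basis of its cohomology.
\end{exam}

\end{document}
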